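# Kauffman states for singular knots: a short proof by localizing the index formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozsváth, Stipsicz and Szabó proved that the Floer homology HFS of a singular knot is the homology of a complex generated by generalized Kauffman states, with both gradings given by state sums. In particular, for planar singular knots it is determined by the Alexander polynomial. We give a simpler proof of the full bigraded statement. One computation on a four-holed sphere gives both relative gradings, and a degree count fixes the remaining constant.

## 1. The theorem

We work over $\mathbb F=\mathbb Z/2$. Let $K\subset S^3$ be an oriented singular knot in the sense of [OSS]. It is connected and has $\ell+1\ge1$ thick edges, one of which is distinguished.

Project $K$ to $S^2$ and contract the thick edges. This gives a connected four-valent plane graph $P$, whose vertices are *singular vertices* and *crossings*. Call its edges *arcs*, and let $p$ be the distinguished singular vertex. A thin edge of $K$ is a path of arcs between singular vertices that goes straight through crossings. Two thin edges enter and two leave each singular vertex, so there is an Euler tour of the thin edges starting at $p$. Fix one, and call it *the tour*.

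Draw each vertex with its arcs pointing upwards. Its left, top, right and bottom corners are $a,b,c,d$. At a singular vertex, discard $b$ and replace $d$ by two copies $d^-$ and $d^+$. Mark a point $Q$ on an arc entering $p$, as in [OSS, Theorem 4.1].

A *state* $x$ chooses one corner at each vertex, so that the two faces adjacent to $Q$ receive no corner and every other face receives exactly one. Define $M(x)$, $S(x)$ and $\nu(x)=M(x)-2S(x)$ by summing over the chosen corners:

| corner | $M$ | $S$ | $\nu$ |
|---|---|---|---|
| $a$ or $c$, at any vertex | $0$ | $0$ | $0$ |
| $b$, at a crossing of sign $\varepsilon$ | $0$ | $\varepsilon/2$ | $-\varepsilon$ |
| $d$, at a crossing of sign $\varepsilon$ | $-\varepsilon$ | $-\varepsilon/2$ | $0$ |
| $d^\pm$, at a singular vertex | $\pm1$ | $\pm1/2$ | $0$ |

The groups $\mathrm{HFS}$ and $\widetilde{\mathrm{HFS}}$ are recalled in Section 2. The following is [OSS, Theorem 4.1], the precise form of their Theorem 1.2.

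**Theorem.** *Let $C_m(s)$ be the vector space with basis the states having $M=m$ and $S=s$. There is a differential $C_m(s)\to C_{m-1}(s)$ whose homology is $\mathrm{HFS}_m(K,s)$.*

Their other two main results, Theorems 1.1 and 1.3, follow from it.

**Corollary.**

1. *The graded Euler characteristic of $\mathrm{HFS}(K)$ is the Alexander polynomial $\Delta_K(T)$. That of $\widetilde{\mathrm{HFS}}(K)$ is $(1-T^{-1})^\ell\Delta_K(T)$, or $(1-T)^\ell\Delta_K(T)$ after both its gradings are raised by $\ell$.*
2. *If $K$ is planar, then $\mathrm{HFS}_m(K,s)=0$ unless $m=2s$. The dimension of $\mathrm{HFS}_{2s}(K,s)$ is the absolute value of the coefficient of $T^s$ in $\Delta_K$.*

### Previous work and what is new

The analogue for ordinary knots is due to Ozsváth and Szabó [OS1]. For singular knots, the only proof I know is the one in [OSS]. Later work uses the model [OS4], extends the state sum to other graphs [B], or develops a bordered version [Ma].

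The difficulty lies in the gradings. The proof in [OSS] finds the Alexander grading by a winding-number argument. For the Maslov grading, it attaches a subgraph, the "pruning", to each state. It proves that prunings are connected and that they determine states. It then builds a new Heegaard diagram for each state and computes the index of a triangle class depending on that state.

The new proof replaces these steps with two observations.

- After adding a telescoping boundary term, the contribution of a vertex to either grading difference depends only on the two corners chosen there. It can therefore be read off from a few rectangles and a bigon (Section 3).
- One constant remains. In a single auxiliary diagram, all generators have degrees in an interval of length $\ell$, and the homology fills an interval of length $\ell$. The intervals must coincide (Section 4).

No structural fact about the set of states is needed, not even that it is nonempty. For planar knots the auxiliary diagram is the original one, so no Heegaard move or triangle occurs.

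The diagram and the filtration in Section 5 come from [OSS], and the admissibility check in Section 4 is adapted from theirs. Cutting the index formula into pieces is an idea from bordered Floer homology [LOT]; see also [Z]. Fixing an absolute grading by sliding curves along the knot goes back to [OS1]. From [OSS] we take the construction of the invariant, but none of the lemmas used to prove the Theorem.

## 2. The diagram and the complex

### The diagram

Let $\Sigma$ be the oriented boundary of a regular neighbourhood of $P$ in $S^3$. The projection sphere divides $\Sigma$ into an upper and a lower half, meeting it in one *contour* for each face. All contours are $\beta$-curves, except that of the face at the bottom corner of $p$.

Cut $\Sigma$ along a meridian at the middle of each arc. This gives a four-holed sphere $\Sigma_v$ for each vertex $v$, with two incoming and two outgoing boundary circles. All the remaining curves lie inside these pieces.

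**At a crossing** there is one curve $\alpha_v$. It runs over the tubes of the two under-arcs and beneath the tubes of the two over-arcs. It meets the contours in four points $a,b,c,d$, and separates $\Sigma_v$ into two pairs of pants, one for each strand.

**At a singular vertex** there are meridians $\alpha_v^1,\alpha_v^2$ of the incoming arcs. They cut $\Sigma_v$ into two annuli, containing basepoints $z_v^1,z_v^2$, and a *core*, containing a basepoint $w_v$. If $v\ne p$, a further curve $\beta_v$ bounds a disk around these three basepoints. Here is the upper half, seen from above:

```
                 out       out
                \   \     /   /
                 \   \___/   /
                  \         /
  ------------a----'       '----c------------
              |                 |
         .----f-----------------g*---.
  in ->  ( z1 |        w        | z2 )  <- in
         '----f*----------------g----'
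              |        R        |
  -----------d(-)--------------d(+)----------
           alpha1            alpha2
```

The oval is $\beta_v$, and $R$ is the rectangle between it and the bottom contour. Call the whole diagram $\mathcal H$.

A *generator* is a set of intersection points using each curve once. At a singular vertex $v\neq p$, one meridian is paired with $\beta_v$ and the other with a contour. At $p$, both $a$ and $c$ must be used. One of them occupies the second face adjacent to $Q$, and the other is the only corner a state can choose at $p$.

Thus a generator $\mathbf x$ is a state $x$ together with a choice of a starred or unstarred point on each of the $\ell$ curves $\beta_v$. Let $j(\mathbf x)$ be the number of stars.

A *domain* from $\mathbf x$ to $\mathbf y$ is an integer combination of regions whose boundary runs from $\mathbf x$ to $\mathbf y$ along the $\alpha$-curves and back along the $\beta$-curves. For example, the bigons $Z^1,Z^2$ containing $z_v^1,z_v^2$ run from $f^*$ to $f$ and from $g^*$ to $g$.

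Write $n_w(\phi)$ and $n_z(\phi)$ for the total multiplicities of $\phi$ at the two kinds of basepoint. Write $\zeta_v(\phi)$ for the sum of its multiplicities at $z_v^1$ and $z_v^2$.

### Standard facts

We use the following facts about Heegaard diagrams of $S^3$ with $\ell+1$ basepoints $w_v$. Fact (F2) is [L, Corollary 4.10], and the others are from [OS2, OS3].

**(F1)** Any two generators are joined by a domain missing all the $w_v$. Two such domains differ by a *periodic domain*
$$\Pi=\sum_v k_v(\mathcal A_v-\mathcal B_v).$$
Here $\mathcal A_v$ and $\mathcal B_v$ are the components of $\Sigma\setminus\boldsymbol\alpha$ and $\Sigma\setminus\boldsymbol\beta$ containing $w_v$. Adding a constant to all $k_v$ does not change $\Pi$. A diagram is *admissible* if $\Pi\ge0$ implies $\Pi=0$.

**(F2)** A domain from $\mathbf x$ to $\mathbf y$ has Maslov index $\mu=e+n_{\mathbf x}+n_{\mathbf y}$. The Euler measure $e$ is additive, and equals $\chi-k/4$ on a surface with $k$ convex right-angled corners. The number $n_{\mathbf x}$ is the sum, over the points of $\mathbf x$, of the mean of the four adjacent multiplicities.

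**(F3)** Holomorphic disks have nonnegative domains. A bigon region has index one and holomorphic count one.

**(F4)** For an admissible diagram, counting index-one disks missing all the $w_v$ gives homology $\widehat{HF}\cong H_*(T^\ell)$, relatively graded by $\mu-2n_w$. An isotopy or handleslide between admissible diagrams, avoiding the $w_v$, induces an isomorphism on $\widehat{HF}$. This isomorphism counts strips or triangles with $\mu=n_w=0$.

### The complex

The complex $\mathrm{CFS}$ is freely generated over $\mathbb F[U_v: v\ne p\text{ singular}]$ by the generators of $\mathcal H$. Its differential counts index-one holomorphic disks $\phi$ with $n_w(\phi)=\zeta_p(\phi)=0$, weighted by $\prod U_v^{\zeta_v(\phi)}$. Its homology is $\mathrm{HFS}(K)$. Setting all $U_v=0$ before taking homology gives $\widetilde{\mathrm{HFS}}(K)$.

Gradings $N$ and $A$ are defined, using any domain $\phi$ from $\mathbf x$ to $\mathbf y$, by
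$$N(\mathbf x)-N(\mathbf y)=\mu(\phi)-2n_w(\phi),\qquad A(\mathbf x)-A(\mathbf y)=2n_w(\phi)-n_z(\phi).$$
Each $U_v$ preserves $N$ and lowers $A$ by one. Normalize $N$ so that $\widehat{HF}$ occupies degrees $0,\dots,\ell$. As in [OSS], the additive constant in $A$ is to be fixed by the state sum. The group $\mathrm{HFS}_m(K,s)$ is the part with $A=s$ and Maslov grading $N+2A=m$.

*Remark on conventions.* The condition $\zeta_p=0$ is implicit in [OSS]; it is needed for the differential to preserve $A$. Also, [OSS] places $\widehat{HF}$ in degrees $-\ell,\dots,0$. That choice matches the factor $(1-T)^\ell$ in the Corollary. With it, however, the Maslov grading of $\mathrm{HFS}$ must be read as $N+2A+\ell$ for their theorems to hold as stated, as the proof below shows.

**Lemma 1.** *A periodic domain $\Pi$ of $\mathcal H$ with all $\zeta_v(\Pi)=0$ is zero. Moreover, $\mathcal H$ is admissible.*

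*Proof.* The component $\mathcal A_u$ follows the two thin edges leaving $u$ and contains the $z$-basepoints at their heads. So if the thin edges entering $v$ start at $u$ and $u'$, then
$$\zeta_v(\Pi)=k_u+k_{u'}-2k_v.$$
If these numbers vanish, a maximum of $k$ propagates backwards along the tour. Hence $k$ is constant and $\Pi=0$. In general the numbers $\zeta_v(\Pi)$ sum to zero, so they all vanish when $\Pi\geq0$. ∎

## 3. Both relative gradings are local

Let $\xi,\eta$ be the parts in $\Sigma_v$ of two generators without stars. A *local domain* from $\xi$ to $\eta$ is a combination of regions of $\Sigma_v$ whose boundary along the $\alpha$-curves runs from $\xi$ to $\eta$. Its multiplicity may jump across any of the four contour arcs, except the one at the bottom corner of $p$. Domains restrict to local domains.

On each boundary circle of $\Sigma_v$, take the mean of the upper and lower multiplicities. Let $\kappa$ be the sum of these means over the outgoing circles, minus their sum over the incoming circles. For fixed $\xi,\eta$, define two linear functions of a chain in $\Sigma_v$:
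$$N_v=e+n_\xi+n_\eta-2n_w+\kappa,\qquad A_v=2n_w-n_z-\kappa .$$
Corners on $\partial\Sigma_v$ are counted in $e$.

Every cutting circle is outgoing once and incoming once, so the terms $\kappa$ cancel when we sum over $v$. By (F2), a domain $\phi$ between unstarred generators $\mathbf x,\mathbf y$ therefore satisfies
$$N(\mathbf x)-N(\mathbf y)=\sum_vN_v(\phi|_{\Sigma_v}),\qquad A(\mathbf x)-A(\mathbf y)=\sum_vA_v(\phi|_{\Sigma_v}).\tag{1}$$

Write $\nu(\xi)$ and $S(\xi)$ for the weights of the corner chosen by $\xi$.

**Lemma 2.** *Every local domain from $\xi$ to $\eta$ has $N_v=\nu(\xi)-\nu(\eta)$ and $A_v=S(\xi)-S(\eta)$.*

*Proof.* **The choice of local domain does not matter.** Both $N_v$ and $A_v$ vanish on each of the following chains.

| chain | $e$ | $n_\xi+n_\eta$ | $n_w$ | $n_z$ | $\kappa$ |
|---|---|---|---|---|---|
| either pair of pants at a crossing | $-1$ | $1$ | $0$ | $0$ | $0$ |
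| either annulus at a singular vertex | $0$ | $1$ | $0$ | $1$ | $-1$ |
| the core at a singular vertex | $-2$ | $2$ | $1$ | $0$ | $2$ |
| the disk bounded by $\beta_v$ | $1$ | $1$ | $1$ | $2$ | $0$ |
| the lower half of $\Sigma_v$, for $v\ne p$ | $-1$ | $1$ | $0$ | $0$ | $0$ |

The difference of two local domains from $\xi$ to $\eta$ has a constant jump along each circle and each contour arc. Subtracting multiples of the chains in the first four rows removes the jumps across the circles.

What remains is constant on each half of $\Sigma_v$, and the two constants agree if $v=p$. It is thus a combination of the last row and $\Sigma_v$, which is itself a sum of chains in the table. So the two local domains have the same $N_v$ and $A_v$.

It now suffices to check one local domain for each unordered pair $\{\xi,\eta\}$. For $\xi=\eta$ take zero. This settles $v=p$.

**At a crossing.** On each of the four tubes, $\alpha_v$ cuts off a rectangle joining the two adjacent corners. The rectangle is on top for an under-arc and underneath for an over-arc.

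At a positive crossing, the incoming rectangles run $a\to d$ and $c\to d$. The outgoing ones run $a\to b$ and $c\to b$. At a negative crossing all four directions are reversed.

Each rectangle has $e=0$ and $n_\xi+n_\eta=\frac12$. It has $\kappa=-\frac12$ if incoming and $\kappa=\frac12$ if outgoing. So $(N_v,A_v)$ is $(0,\frac12)$ or $(1,-\frac12)$ respectively, as required.

Opposite corners are joined by the difference of two adjacent rectangles. This has $n_\xi+n_\eta=0$, so its values are the differences of the values just found.

**At a singular vertex $v\ne p$.** The four possibilities for $\xi$ are $ag$, $d^-g$, $d^+f$ and $cf$. Let $L^1,L^2$ be the lower halves of the two annuli, and put $E=Z^1-R$. The figure gives the following local domains, all with $n_w=0$.

| $\xi\to\eta$ | domain | $e$ | $n_\xi$ | $n_\eta$ | $n_z$ | $\kappa$ | $A_v$ |
|---|---|---|---|---|---|---|---|
| $ag\to d^-g$ | $L^1$ | $0$ | $1/4$ | $1/4$ | $0$ | $-1/2$ | $1/2$ |
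| $d^-g\to d^+f$ | $E$ | $1/2$ | $-1/2$ | $0$ | $1$ | $0$ | $-1$ |
| $d^+f\to cf$ | $L^2$ | $0$ | $1/4$ | $1/4$ | $0$ | $-1/2$ | $1/2$ |
| $ag\to d^+f$ | $L^1+E$ | $1/2$ | $0$ | $0$ | $1$ | $-1/2$ | $-1/2$ |
| $d^-g\to cf$ | $E+L^2$ | $1/2$ | $-1/2$ | $1/2$ | $1$ | $-1/2$ | $-1/2$ |
| $ag\to cf$ | $L^1+E+L^2$ | $1/2$ | $0$ | $1/2$ | $1$ | $-1$ | $0$ |

In every row, $N_v=0$ and $A_v=S(\xi)-S(\eta)$. ∎

The bigons $Z^1,Z^2$ show that adding a star raises $N$ by one and lowers $A$ by one. Combining this with (1) and Lemma 2, and choosing the free constant in $A$, we get for every generator
$$A(\mathbf x)=S(x)-j(\mathbf x),\qquad N(\mathbf x)=\nu(x)+j(\mathbf x)+N_0.\tag{2}$$
Here $N_0$ does not depend on $\mathbf x$.

## 4. The constant is zero

The tour passes through each crossing $v$ twice. Let $\gamma_v\subset\Sigma_v$ be a meridian of the arc by which it enters the second time. Draw $\gamma_v$ to agree with $\alpha_v$ along the side of the rectangle on that tube, and slightly beyond. It then meets the contours in $d$ and one of $a,c$.

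Let $\mathcal H'$ be obtained from $\mathcal H$ by replacing each crossing curve $\alpha_v$ by $\gamma_v$. Every generator of $\mathcal H'$ is a generator of $\mathcal H$ that uses no corner $b$, so its state has $\nu=0$.

**Lemma 3.** *The diagram $\mathcal H'$, with basepoints $w_v$, is an admissible diagram of $S^3$. Each of its generators has the same grading $N$ in $\mathcal H'$ as in $\mathcal H$.*

*Proof.* If $P$ has no crossings, then $\mathcal H'=\mathcal H$ and Lemma 1 applies. In general there are three things to check.

**Handleslides.** Treat the crossings in the order of their second passages. At $v$, the unshared arcs of $\alpha_v$ and $\gamma_v$ form a circle. This circle bounds an annulus together with the boundary circle through which the tour last leaves $\Sigma_v$.

Extend that annulus along the rest of the thin edge. At each crossing passed, add the pair of pants of the strand being followed; at the head, add the final annulus. The crossings passed have later second passages, so their curves have not yet been changed.

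The result is a planar surface containing no $w$-basepoint. Its interior misses the $\alpha$-curves, and its other boundary circles are $\alpha$-curves different from $\alpha_v$. Push the unshared arc of $\alpha_v$ across it, making one handleslide for each of those circles. This turns $\alpha_v$ into $\gamma_v$. Nothing moves near the intersection points of $\mathcal H'$ or inside the cores.

**Admissibility.** Let $\Pi\ge0$ be a periodic domain of $\mathcal H'$, written with $k_p=0$. For $v\neq p$, the component $\mathcal B_v$ is the disk bounded by $\beta_v$. Outside these disks, $\Pi$ jumps only across $\alpha$-curves.

Let $h(v)\geq0$ be the multiplicity of $\Pi$ at the centre of the lower half of $\Sigma_v$. For singular $v$, this is $k_v$. Suppose the tour first reaches $v\ne p$ along an arc from $u$.

- If $v$ is a crossing, this arc carries no $\alpha$-curve, so $h(v)=h(u)$.
- If $v$ is singular, the multiplicity at the $z$-basepoint on this arc is $h(u)-h(v)$, so $h(v)\le h(u)$.

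By induction along the tour, $h(v)\le h(p)=0$ for all $v$. Hence every $k_v$ is zero, and $\Pi=0$.

To keep the intermediate diagrams admissible too, first push a finger of each $\beta_v$ along the upper half into the core at $p$, as in [MO]. Retract the fingers at the end. Creating fingers preserves admissibility. While they are in place, a periodic domain with $k_p=0$ has both $k_v$ and $-k_v$ among its multiplicities.

**Gradings.** It remains to recall why one move between admissible diagrams preserves $N(\mathbf x)$ when it leaves the curves unchanged near $\mathbf x$.

Let $\psi$ be any class of strips or triangles for the move, from an old generator $\mathbf y$ to a new one $\mathbf y'$. Any two such classes differ by domains attached at their corners. By additivity,
$$N(\mathbf y')-N(\mathbf y)+\mu(\psi)-2n_w(\psi)$$
is independent of $\psi,\mathbf y,\mathbf y'$. This number is the degree of the isomorphism in (F4). It is zero, since both homologies occupy exactly the degrees $0,\dots,\ell$.

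Now take $\psi$ to be the constant strip at $\mathbf x$, or the usual union of small triangles joining $\mathbf x$ to its nearby copy. It has $\mu=n_w=0$, so $N(\mathbf x)$ is unchanged. ∎

By (2) and Lemma 3, every generator of $\mathcal H'$ has degree in $[N_0,N_0+\ell]$. By (F4), its homology is nonzero in degrees $0$ and $\ell$. Therefore
$$N_0=0.$$
In particular, a generator $\mathbf x$ of $\mathcal H$ has Maslov and Alexander gradings
$$(N+2A,\;A)=\bigl(M(x)-j(\mathbf x),\;S(x)-j(\mathbf x)\bigr).\tag{3}$$

## 5. Proof of the Theorem

It remains to cancel the stars. Let $\theta(\phi)$ be the sum of the multiplicities of $\phi$ over all regions of $\mathcal H$ other than the $2\ell$ bigons $Z^1,Z^2$.

By Lemma 1, the linear map $\zeta=(\zeta_v)$ is injective on periodic domains. So there is a real vector $\lambda$ with $\theta=\lambda\cdot\zeta$ on all periodic domains.

On domains missing the $w_v$, the additive quantity $\theta-\lambda\cdot\zeta$ then depends only on the endpoints, by (F1). Write it as $F(\mathbf x)-F(\mathbf y)$. For an exponent vector $r$ with $r_p=0$, put
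$$F(U^r\mathbf x)=F(\mathbf x)-\lambda\cdot r .$$
A disk $\phi$ counted by the differential lowers $F$ by exactly $\theta(\phi)$, which is nonnegative by (F3). So $F$ is a filtration.

The disks preserving $F$ are supported on the bigons. Such a disk has index equal to its number of bigons, so those of index one are the single bigons. Each removes a star and has weight $U_v$. The associated graded complex is therefore
$$\bigoplus_{\text{states }x}\ \ \bigotimes_{v\ne p\text{ singular}}\Bigl(\mathbb F[U_v]\xrightarrow{\ U_v\ }\mathbb F[U_v]\Bigr),$$
with each arrow going from the starred point to the unstarred one. Its homology has one basis element for each state $x$, represented by the generator without stars. By (3), this element has bigrading $(M(x),S(x))$.

In each Alexander grading, $\mathrm{CFS}$ is finite-dimensional. Cancel filtration-preserving arrows one at a time by Gaussian elimination. This gives a homotopy equivalent complex whose underlying graded space is the homology of the associated graded complex. In Alexander grading $s$, that space is $C_*(s)$. ∎

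## 6. Proof of the Corollary

Put $Z_P=\sum_x(-1)^{M(x)}T^{S(x)}$. For a connected diagram of an ordinary link, $Z_P$ is the symmetrized Alexander polynomial, by Kauffman's state sum [K].

For singular links, $\Delta$ is defined by
$$\Delta_{K^\pm}=\Delta_K+T^{\pm1/2}\Delta_{K^o}.$$
Here $K^+$, $K^-$ and $K^o$ replace a singular vertex by a positive crossing, a negative crossing and the oriented smoothing. Eliminating $K^o$ gives
$$(T^{1/2}-T^{-1/2})\,\Delta_K=T^{1/2}\Delta_{K^-}-T^{-1/2}\Delta_{K^+}.$$

The weights of $a,b,c,d$ in $Z_P$ are $1,\,T^{\varepsilon/2},\,1,\,-T^{-\varepsilon/2}$ at a crossing of sign $\varepsilon$. At a singular vertex they are $1,\,0,\,1,\,-T^{1/2}-T^{-1/2}$. These satisfy the same identity corner by corner. Induction on the number of singular vertices gives $Z_P=\Delta_K$.

By the Theorem, $Z_P$ is the Euler characteristic of $\mathrm{HFS}(K)$. By (3), summing over all choices of stars gives $(1-T^{-1})^\ell Z_P$ for $\widetilde{\mathrm{HFS}}(K)$. Raising both gradings by $\ell$ multiplies this by $(-T)^\ell$. This proves part 1.

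If $K$ is planar, choose $P$ without crossings. Every state then has $M=2S$, so $C_*(s)$ is concentrated in degree $2s$ and its differential vanishes. Its dimension is the absolute value of its Euler characteristic. This proves part 2. ∎
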